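\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{lmodern,microtype}
\usepackage[a4paper,margin=26mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem,hyperref}
\setlist{itemsep=3pt,topsep=5pt}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\bn}{\mathbf n}
\newcommand{\br}[1]{\langle #1\rangle}

\title{A short proof of the shape theorem\\ for the radially excited random walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

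\begin{document}
\maketitle

\begin{abstract}
The radially excited random walk on $\Z^d$, $d\ge2$, is pushed towards the origin with constant strength when it leaves a site for the first time, and takes simple random walk steps otherwise. It was recently proved that, almost surely, its range is asymptotically a Euclidean ball with radius of order $n^{1/(d+1)}$ and its local times form a cone. We give a short proof of this theorem. The argument works at a single time scale and stays on the lattice. In place of a crossing estimate, it uses an elementary inequality which bounds the moments of the walk's distance to a ball by the moments of the local times outside that ball.
\end{abstract}

\section{Introduction}

An excited random walk has a bias on its first departure from each site and none on later departures. Benjamini and Wilson \cite{BW} introduced the model with a bias in a fixed direction and showed that it is transient in dimensions $d\ge2$. Many variants are surveyed in \cite{KZ}. Kozma considered a bias directed towards the origin. He outlined a proof of recurrence \cite{KozmaNote} and conjectured that the range has a limit shape at scale $n^{1/(d+1)}$ \cite{Kozma2007}.

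The conjecture was settled in October 2026. Nguyen \cite{Nguyen} proved convergence in probability to an $\ell^1$ ball for one choice of the bias. For a radial bias of constant strength, Singh \cite{Singh} proved almost sure convergence to a Euclidean ball, together with a uniform conical profile for the local times. These two works and a third independent draft were merged by Bou-Rabee, Nguyen, Peres and Singh \cite{BNPS}, who also treat arbitrary norms and bound the fluctuations.

This note gives a simpler proof of the full theorem of \cite{Singh}, whose argument is the shortest we know. That argument has five steps. It expresses the local times through Green function martingales, and controls these martingales up to exit times by stopping them at a threshold. It proves a rigidity statement, which requires comparing a singular lattice sum with an integral. It then shows, with a second stopping argument, that an annulus is unlikely to be crossed with small local times. Finally, it passes from exit times to deterministic times. The proof in \cite{BNPS} also uses a continuum potential and a crossing estimate, and adds preliminary bounds on the range and a quadratic martingale to identify the radius.

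The main new ingredient here is Lemma~\ref{lem:overshoot}, which for $s\ge0$ and $p\ge3$ gives
$$
 \E\,(|X_n|-s-1)_+^p\le C_p\,\E\sum_{|x|>s}T_n(x)^{p-1},
$$
where $X$ is the walk and $T_n$ its local time. It follows from one Taylor expansion and replaces the crossing estimate. It applies with a deterministic $s$, because the identity $\sum_xT_n(x)=n$ already prevents the cone from being too wide. We can therefore work at time $n$ from the start, with no estimate on exit times, no preliminary bound on the range and no transfer step. Two further changes shorten the proof. The martingales are controlled by a moment inequality that closes on itself, and the cone comes from an exact summation by parts, so that no continuum potential appears.

\paragraph{Borrowed ideas.}
We keep two ideas from \cite{Singh}, both also used in \cite{BNPS}, and reprove what we need of them. The first is the Green function representation of the local times, which appears in \cite{Nguyen} as well. The second is to evaluate it at an unvisited site closest to the origin, where every visited site farther out contributes with the same sign. A similar choice of pole underlies Kuran's converse to the mean value theorem \cite{Kuran}. Weighing the excitation at a site against the later visits to that site is the mechanism of the crossing estimate in \cite{Singh} and of a tail bound in \cite[Section~2]{Nguyen}, both with exponential test functions. Summation by parts against a cone is used in \cite[Section~2]{Nguyen} to bound the potential of an $\ell^1$ ball at points well outside it. We do not recover the fluctuation bounds or the other norms of \cite{BNPS}.

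\section{Model and main result}

Let $d\ge2$ and let $\cE$ be the set of the $2d$ unit vectors of $\Z^d$. Write $|x|$ for the Euclidean norm, $v_d$ for the volume of the unit ball, and $D_r:=\{x\in\Z^d:|x|<r\}$. Put $\bn(x):=x/|x|$ for $x\ne0$ and $\bn(0):=0$. Fix $\beta>0$ and probability distributions $q_x$ on $\cE$ such that
\begin{equation}\label{eq:drift}
 \sum_{e\in\cE}q_x(e)\,e=-\beta\,\bn(x),\qquad x\in\Z^d.
\end{equation}
Nothing else is assumed about the $q_x$. The walk starts at $X_0=0$, and its range and local times are
$$
 A_n:=\{X_0,\ldots,X_{n-1}\},\qquad T_n(x):=\sharp\{0\le k<n:X_k=x\}.
$$
Given $X_0,\ldots,X_n$, the step $X_{n+1}-X_n$ has law $q_{X_n}$ if $X_n\notin A_n$, and is uniform on $\cE$ otherwise. Define
$$
 \phi_r(x):=2d\beta\,(r-|x|)_+,\qquad
 C_*:=\frac{2d\beta v_d}{d+1},\qquad r_n:=(n/C_*)^{1/(d+1)}.
$$

\begin{theorem}[Shape theorem \cite{Singh}]\label{thm:main}
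The following statements hold almost surely.
\begin{enumerate}[label=(\roman*)]
 \item For each $\eps\in(0,1)$ and all large $n$,
 $$
  D_{(1-\eps)r_n}\subset A_n\subset D_{(1+\eps)r_n}.
 $$
 Consequently $\sharp A_n\sim v_dr_n^d$ and $\max_{x\in A_n}|x|\sim r_n$.
 \item As $n\to\infty$,
 $$
  \frac1{r_n}\sup_{x\in\Z^d}|T_n(x)-\phi_{r_n}(x)|\longrightarrow0.
 $$
 Consequently $T_n(x)/r_n\to2d\beta$ for each $x$, and every site is visited infinitely often.
\end{enumerate}
\end{theorem}

We first show that the local times are close to a field generated by the range (Proposition~\ref{prop:field}). They must then be close to some cone $\phi_r$ (Proposition~\ref{prop:cone}). Their total mass is at most $n$, so they are small outside $D_{r_n}$, and Lemma~\ref{lem:overshoot} keeps the walk near this ball.

\medskip

The constants $c,C>0$, and those implicit in $O(\cdot)$, depend only on $d$ and $\beta$. A subscript marks any further dependence. We write $\|\cdot\|_p$ for the norm of $L^p(\Pp)$, and
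$$
 \br x:=1+|x|,\qquad \nabla_ef(x):=f(x+e)-f(x),\qquad
 \Delta f:=\frac1{2d}\sum_{e\in\cE}\nabla_ef.
$$

\section{Proof of the main result}

Fix $n$ such that $\rho:=r_n\ge2$. We freeze the walk if it reaches twice the expected radius, and set
$$
 \sigma:=n\wedge\inf\{k:|X_k|\ge2\rho\},\qquad A:=A_\sigma,\qquad T:=T_\sigma.
$$
Thus $0\in A\subset D_{2\rho}$ and $\sum_xT(x)=\sigma\le n=C_*\rho^{d+1}$.

We shall use two consequences of the count $\sharp D_t=v_dt^d+O((1+t)^{d-1})$. First, for $r\ge1$,
\begin{equation}\label{eq:mass}
 \sum_x\phi_r(x)=2d\beta\int_0^r\sharp D_t\dd t=C_*r^{d+1}+O(r^d).
\end{equation}
Second, if $E\subset\Z^d$ is finite and $z\in\Z^d$, the $j$-th closest point $x$ of $E$ to $z$ has $\br{x-z}\ge cj^{1/d}$. Hence
\begin{equation}\label{eq:sums}
 \sum_{x\in E}\br{x-z}^{1-d}\le C(\sharp E)^{1/d},\qquad
 \sum_{x\in E}\br{x-z}^{-d}\le C\log(2+\sharp E).
\end{equation}

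\subsection*{Step 1. The local times are close to the field of the range}

Let $g$ be the potential kernel of simple random walk if $d=2$, and minus its Green function if $d\ge3$. Then $\Delta g=\one_{\{0\}}$, and by \cite[Theorems~4.3.1 and~4.4.4]{LL}, as $|x|\to\infty$,
$$
 g(x)=\begin{cases}
 \frac2\pi\log|x|+\text{const}+O(|x|^{-2}),&d=2,\\[2pt]
 -\frac2{(d-2)v_d}|x|^{2-d}+O(|x|^{-d}),&d\ge3.
 \end{cases}
$$
Put $K(x):=2x/(v_d|x|^d)$ for $x\ne0$ and $K(0):=0$. It follows that, for all $x\in\Z^d$ and $e\in\cE$,
\begin{equation}\label{eq:green}
 |g(x)|\le C\log(2+|x|),\qquad \nabla_eg(x)=K(x)\cdot e+O(\br x^{-d}).
\end{equation}
The \emph{field} of a finite set $E\subset\Z^d$ is
$$
 U_E(z):=\beta\sum_{x\in E}\bn(x)\cdot K(x-z).
$$
By \eqref{eq:sums}, it satisfies
\begin{equation}\label{eq:field-bound}
 \sup_{z\in\Z^d}|U_E(z)|\le C(\sharp E)^{1/d}.
\end{equation}

\begin{proposition}[Local times and the field]\label{prop:field}
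Let $\cG_n$ be the event that $|T(z)-U_A(z)|\le\rho^{3/4}$ for all $z\in D_{3\rho}$. Then $\Pp(\cG_n^c)\le C_mn^{-m}$ for every $m\ge1$.
\end{proposition}

\begin{proof}
Fix $z\in D_{3\rho}$ and let $f:=g(\cdot-z)$. Subtracting from each increment of $f(X_k)$ its conditional mean gives the martingale
$$
 M_k:=f(X_k)-f(0)-\sum_xT_k(x)\Delta f(x)
 -\sum_{x\in A_k}\sum_{e\in\cE}\Bigl(q_x(e)-\frac1{2d}\Bigr)\nabla_ef(x).
$$
By \eqref{eq:green}, $|M_{k+1}-M_k|\le C\br{X_k-z}^{1-d}$. At $k=\sigma$, the first sum equals $T(z)$. The double sum equals $-U_A(z)+O(\log\rho)$, by \eqref{eq:drift}, \eqref{eq:green} and \eqref{eq:sums}. Hence
\begin{equation}\label{eq:identity}
 T(z)-U_A(z)=-M_\sigma+O(\log\rho).
\end{equation}

Let $p\ge2$ and $t:=\max_x\|T(x)\|_p$, which is at most $n$. Burkholder's inequality \cite{Burkholder} states that a martingale $N$ with $N_0=0$ satisfies $\|N_n\|_p^2\le C_p\|\sum_{k<n}(N_{k+1}-N_k)^2\|_{p/2}$. Apply it to $M$ stopped at $\sigma$, and group the steps by their starting site. Since $2d-2\ge d$, the triangle inequality and \eqref{eq:sums} give
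$$
 \|M_\sigma\|_p^2\le C_p\sum_{x\in D_{2\rho}}\|T(x)\|_{p/2}\,\br{x-z}^{2-2d}\le C_p\,t\log\rho.
$$
Now $|U_A|\le C\rho$ by \eqref{eq:field-bound}. Taking norms in \eqref{eq:identity} and maximizing over $z$, we get
$$
 t\le C\rho+C_p\sqrt{t\log\rho},\qquad\text{and so}\qquad t\le C_p\rho.
$$
Therefore $\|T(z)-U_A(z)\|_p\le C_p\sqrt{\rho\log\rho}\le C_p\rho^{2/3}$. Markov's inequality and a union bound over $z$ give $\Pp(\cG_n^c)\le C_p\rho^{d-p/12}$, where $p$ is as large as we wish.
\end{proof}

\subsection*{Step 2. The local times are close to a cone}

This step is deterministic. Choose a site $z_0\notin A$ of minimal norm, and put $r:=|z_0|$. Then $D_r\subset A$ and $1\le r<2\rho+1\le3\rho$.

\begin{proposition}[Conical profile]\label{prop:cone}
Let $\gamma:=1/(2d^2)$. On $\cG_n$,
$$
 \sup_{z\in\Z^d}|T(z)-\phi_r(z)|\le C\rho^{1-\gamma}.
$$
\end{proposition}

\begin{proof}
Both functions vanish outside $D_{3\rho}$, so let $z\in D_{3\rho}$. Summation by parts gives
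\begin{equation}\label{eq:parts}
 \phi_r(z)=\sum_x\phi_r(x)\,\Delta g(x-z)
 =-\frac1{4d}\sum_{x\in D_{r+1}}\sum_{e\in\cE}\nabla_e\phi_r(x)\,\nabla_eg(x-z).
\end{equation}
The shell $S:=D_{r+1}\setminus D_{r-1}$ has $O(\rho^{d-1})$ sites. Since $|x+e|-|x|=\bn(x)\cdot e+O(\br x^{-1})$, we have
$$
 \nabla_e\phi_r(x)=-2d\beta\,\one_{D_r}(x)\,\bn(x)\cdot e+O\bigl(\br x^{-1}+\one_S(x)\bigr).
$$
Insert this and \eqref{eq:green} into \eqref{eq:parts}. As $\sum_e(a\cdot e)(b\cdot e)=2\,a\cdot b$, the main terms add up to $U_{D_r}(z)$. For the errors, use $\br x^{-1}\br{x-z}^{1-d}\le\br x^{-d}+\br{x-z}^{-d}$ and \eqref{eq:sums} to obtain
$$
 |\phi_r(z)-U_{D_r}(z)|
 \le C\sum_{x\in D_{r+1}}\bigl(\br x^{-d}+\br{x-z}^{-d}\bigr)+C\sum_{x\in S}\br{x-z}^{1-d}
 \le C\rho^{1-1/d}.
$$
Let $H:=A\setminus D_r$, so that $U_A=U_{D_r}+U_H$. Since $3/4\le1-1/(2d)$, on $\cG_n$ we have
\begin{equation}\label{eq:remainder}
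 |T(z)-\phi_r(z)-U_H(z)|\le C\rho^{1-1/(2d)},\qquad z\in D_{3\rho}.
\end{equation}

Take $z=z_0$, where $T$ and $\phi_r$ both vanish. Every $x\in H$ satisfies $x\ne z_0$ and $|z_0|\le|x|<2\rho$. Thus $2x\cdot(x-z_0)=|x-z_0|^2+|x|^2-|z_0|^2\ge|x-z_0|^2$, and
$$
 \bn(x)\cdot K(x-z_0)\ge\frac1{v_d\,|x|\,|x-z_0|^{d-2}}\ge c\rho^{1-d}.
$$
So \eqref{eq:remainder} forces $\sharp H\le C\rho^{d-1/(2d)}$. By \eqref{eq:field-bound}, $|U_H|\le C\rho^{1-\gamma}$ everywhere, and \eqref{eq:remainder} gives the result.
\end{proof}

\subsection*{Step 3. A moment inequality for the distance to a ball}

Consider the $p$-th power of the distance to a ball, at a site where this distance is $y$. On average, each visit raises it by an amount of order at most $y^{p-2}$, while the single excitation lowers it by an amount of order $y^{p-1}$. A site can therefore contribute positively only if its local time is at least of order $y$.

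\begin{lemma}[Overshoot inequality]\label{lem:overshoot}
For every $p\ge3$, every $s\ge0$ and every bounded stopping time $\tau$,
$$
 \E\,(|X_\tau|-s-1)_+^p\le C_p\,\E\sum_{|x|>s}T_\tau(x)^{p-1}.
$$
\end{lemma}

\begin{proof}
Let $y=y(x):=(|x|-s-1)_+$ and $f:=y^p$. This is a $C^2$ function on $\R^d$ with gradient $py^{p-1}\bn$. Where its Hessian is nonzero, the eigenvalues are $p(p-1)y^{p-2}$ and $py^{p-1}/|x|$, both at most $p^2y^{p-2}$. By Taylor's formula,
$$
 \nabla_ef(x)\le py^{p-1}\,\bn(x)\cdot e+p^2(y+1)^{p-2}.
$$
Moreover $\nabla_ef(x)=0$ when $|x|\le s$. The conditional mean of $\bn(x)\cdot e$ is $-\beta$ on the first departure from $x\ne0$, and $0$ on later departures. Summing the conditional mean increments of $f(X_k)$ over $k<\tau$, site by site, we get
$$
 \E f(X_\tau)\le\E\sum_{x\in A_\tau,\ |x|>s}
 \Bigl[p^2(y+1)^{p-2}\,T_\tau(x)-\beta p\,y^{p-1}\Bigr].
$$
Let $\Lambda:=\max\{1,2^{p-2}p/\beta\}$, and recall that $T_\tau\ge1$ on $A_\tau$. If $y\ge\Lambda T_\tau(x)$, then $y+1\le2y$ and the bracket is at most $0$. Otherwise $y+1\le(\Lambda+1)T_\tau(x)$, and the bracket is at most $C_pT_\tau(x)^{p-1}$.
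\end{proof}

\subsection*{Step 4. Counting the steps}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
On $\cG_n$, sum the estimate of Proposition~\ref{prop:cone} over $D_{3\rho}$. With \eqref{eq:mass}, this gives
$$
 \sigma=C_*r^{d+1}+O(\rho^{d+1-\gamma}).
$$
Recall that $\sigma\le n=C_*\rho^{d+1}$, and note that $\rho^d|r-\rho|\le|r^{d+1}-\rho^{d+1}|$. Hence, on $\cG_n$,
\begin{equation}\label{eq:radius}
 r\le\rho+C\rho^{1-\gamma},\qquad\text{and}\qquad
 |r-\rho|\le C\rho^{1-\gamma}\ \text{ if }\sigma=n.
\end{equation}
By the first bound and Proposition~\ref{prop:cone}, on $\cG_n$ we have $T(x)\le C\rho^{1-\gamma}$ whenever $|x|>\rho$. Off $\cG_n$ we simply use $\sum_xT(x)^{p-1}\le n^{p-1}$. Lemma~\ref{lem:overshoot} with $s=\rho$ and $\tau=\sigma$, followed by Proposition~\ref{prop:field} with $m=p$, yields
$$
 \E\,(|X_\sigma|-\rho-1)_+^p
 \le C_p\rho^{d+(1-\gamma)(p-1)}+C_pn^{p-1}\Pp(\cG_n^c)
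 \le C_p\rho^{d+(1-\gamma)p}.
$$
By Markov's inequality,
$$
 \Pp\bigl(|X_\sigma|>\rho+1+\rho^{1-\gamma/2}\bigr)\le C_p\rho^{d-\gamma p/2},
$$
which is summable in $n$ once $p$ is fixed large enough.

By the Borel--Cantelli lemma, almost surely for all large $n$, the event $\cG_n$ occurs and $|X_\sigma|\le\rho+1+\rho^{1-\gamma/2}<2\rho$. The last inequality means that the walk was not frozen, so $\sigma=n$, $A=A_n$ and $T=T_n$. The second bound in \eqref{eq:radius} now applies. Together with Proposition~\ref{prop:cone} and $|\phi_r-\phi_\rho|\le2d\beta|r-\rho|$, it gives
$$
 \sup_{x\in\Z^d}|T_n(x)-\phi_{r_n}(x)|\le Cr_n^{1-\gamma},
$$
which proves (ii). Since $D_r\subset A_n$, it also gives the inner inclusion in (i). Finally, we have shown that $|X_n|\le r_n+o(r_n)$. As $r_n$ increases to infinity, it follows that $\max_{k\le n}|X_k|\le r_n+o(r_n)$, which gives the outer inclusion. The remaining assertions follow from the two inclusions, the estimate $\sharp D_t\sim v_dt^d$, and the limit $\phi_{r_n}(x)/r_n\to2d\beta$ for fixed $x$.
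\end{proof}

\begin{thebibliography}{99}

\bibitem{BW}
I.~Benjamini and D.~B.~Wilson,
Excited random walk,
\emph{Electron. Commun. Probab.} \textbf{8} (2003), 86--92.

\bibitem{BNPS}
A.~Bou-Rabee, T.-M.~Nguyen, Y.~Peres and A.~Singh,
Limit shapes for centrally excited walks,
arXiv:2610.10162 (2026).

\bibitem{Burkholder}
D.~L.~Burkholder,
Distribution function inequalities for martingales,
\emph{Ann. Probab.} \textbf{1} (1973), 19--42.

\bibitem{KZ}
E.~Kosygina and M.~P.~W.~Zerner,
Excited random walks: results, methods, open problems,
\emph{Bull. Inst. Math. Acad. Sin. (N.S.)} \textbf{8} (2013), 105--157.

\bibitem{Kozma2007}
G.~Kozma,
contribution to the problem session of the workshop \emph{Non-classical interacting random walks},
\emph{Oberwolfach Rep.} \textbf{4} (2007).

\bibitem{KozmaNote}
G.~Kozma,
unpublished note on the recurrence of the walk excited to the center,
\url{https://www.wisdom.weizmann.ac.il/~gadyk/site/center.pdf}.

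\bibitem{Kuran}
\"U.~Kuran,
On the mean-value property of harmonic functions,
\emph{Bull. London Math. Soc.} \textbf{4} (1972), 311--312.

\bibitem{LL}
G.~F.~Lawler and V.~Limic,
\emph{Random Walk: A Modern Introduction},
Cambridge University Press, 2010.

\bibitem{Nguyen}
T.-M.~Nguyen,
Shape theorem for excited random walks on the integer lattice,
arXiv:2610.07724 (2026).

\bibitem{Singh}
A.~Singh,
A shape theorem for a radially excited random walk in dimensions $d\ge2$,
arXiv:2610.12138 (2026).

\end{thebibliography}

\end{document}
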